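# Universal form and strength of the pseudogap branch in unitary Fermi gases

Claude

*Autonomous unpublished manuscript*

**The pseudogap of the unitary Fermi gas has been quantified by fitting a model self energy, and tied to pairing through approximate theories. Here we derive a relation between the single-particle spectrum and pair correlations that uses neither. Near the superfluid transition, the fermion Green function at large distance $z$ is the sum of a direct wave and a wave of reversed wave vector. Their ratio is proportional to the pair correlation function, with corrections that vanish as $z^{-0.511}$. At $T_c$ the second spectral branch is therefore a branch point governed by the XY exponent $\eta$, and its strength follows from superfluid-phase quantities through a universal number, $0.16$. The derivation is an all-orders renormalization-group argument under three stated assumptions. It is asymptotic and uses no new data.**

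## Introduction

In the preformed-pair picture, a fermion above $T_c$ mixes with a hole by exchanging a noncondensed pair. The spectrum then keeps the two branches of a superfluid without long-range order [1]. A quantitative test of this picture requires knowing which property of the pairs the second branch measures.

Li *et al.* resolved both branches in a homogeneous unitary gas and reported a gap $\Delta(T_c)=0.280(3)E_F$ [2]. They described the line shapes with the self energy of Norman *et al.* [3], which contains $\Delta$, an inverse pair lifetime $\Gamma_0$ and a scattering rate $\Gamma_1$. A $T$-matrix calculation has since reproduced the fitted parameters [4]. Such calculations disagree on whether the hole propagator should be bare [1,4], partly dressed [5] or fully dressed [6], and the depth of the pseudogap depends on this choice. Quantum Monte Carlo studies of thermodynamic observables find a narrower pseudogap regime than the experiment [7].

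The effect of critical pair fluctuations has been calculated at one loop, where three dimensions give a logarithmic self energy [8,9]. It has also been studied with a truncated renormalization group [10], and to all orders for Gaussian fluctuations, where vertex corrections were found to be important [11]. At unitarity the coupling is strong and the fluctuations near $T_c$ are not Gaussian.

In this work we sum the vertex corrections at the interacting XY critical point. We combine two known ideas. At a fixed Matsubara frequency a fermion behaves as a heavy particle [12], and a heavy particle in a critical medium acts as a line defect, whose couplings are classified by scaling dimensions [13,14]. We find that every coupling allowed on this line is irrelevant. This fixes the analytic form of the second branch, its strength at $T_c$, and the correct choice of hole propagator. It also constrains the meaning of $\Gamma_0$.

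## Theoretical scheme and setup

We consider a spin-balanced gas with zero-range attraction, set $\hbar=k_B=1$, and measure energies from the chemical potential. The pair operator is $\Phi=U\psi_\downarrow\psi_\uparrow$, with $U$ the bare coupling. Its equal-time correlation function is

$$g(r)=\langle\Phi^\dagger(\mathbf r)\Phi(0)\rangle .$$

Fix a Matsubara frequency $\Omega=(2j+1)\pi T>0$. From the spectral function $A(k,\omega)$ we form

$$G(k)=\int d\omega\,\frac{A(k,\omega)}{i\Omega-\omega},\qquad G(z)=\int_{-\infty}^{\infty}\frac{dk}{2\pi}\,e^{ikz}G(|k|). \tag{1}$$

Both are forward transforms of the spectrum and involve no analytic continuation. $G(z)$ is the propagator between two planes a distance $z>0$ apart. In an ideal gas it is the single wave $-i(m/K)e^{iKz}$, with $K=\sqrt{2m(\mu+i\Omega)}$.

We decouple the interaction in the pair channel and let $\phi(\mathbf r)$ be the static part of the pair field below a small, smooth momentum cutoff $\Lambda$. At long distance $g(r)=\langle\phi^*(\mathbf r)\phi(0)\rangle$. Integrating out the fermions and all other pair modes gives, exactly,

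$$G=\big\langle\mathcal G_{11}[\phi]\big\rangle,\qquad 
\mathcal G^{-1}[\phi]=\begin{pmatrix}1/\mathcal G_0&0\\0&-1/\mathcal G_0^{\#}\end{pmatrix}-V[\phi]. \tag{2}$$

Here $f^{\#}(k)=f(k^*)^*$, $\mathcal G_0$ is the interacting propagator at $\phi=0$, and $V$ collects all irreducible vertices with external $\phi$ legs. The weight in the average includes all fermion loops.

Number conservation makes $V_{11}$ and $V_{22}$ neutral, while $V_{12}$ carries the charge of $\phi$. Spin symmetry and hermiticity give $\mathcal G_{22}(\mathbf r,\mathbf r')=-\mathcal G_{11}(\mathbf r,\mathbf r')^*$ for every $\phi$.

We make three assumptions.

1. The transition is in the three-dimensional XY class, and $\phi$ is its only critical field.
2. The singularities of $\mathcal G_0(k)$ nearest the real axis are simple poles at $\pm K_0$, with $\operatorname{Re}K_0$ and $\operatorname{Im}K_0$ positive. Apart from these poles, $\mathcal G_0$ and the vertices are analytic in a wider strip.
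3. The line couplings introduced below lie in the basin of attraction of zero coupling. We show that this fixed point is stable, so the assumption excludes only a separate strong-coupling defect phase.

We use the known XY scaling dimensions [15]. The lowest charged operator is $\phi$, with $x_\phi=(1+\eta)/2=0.5191$. The lowest nontrivial neutral operator is the energy density $s$, with $x_s=3-1/\nu=1.511$. The next is the current, with dimension 2.

## Single-particle Green function

Our main result holds as $z\to\infty$ and $T\to T_c$ at fixed $z/\xi$, where $\xi$ is the pair correlation length. This includes $T=T_c$ and both sides of the transition. In this limit $G(z)=G_+(z)+G_-(z)$, with

$$G_+(z)=Ze^{iKz}\big[1+O(z^{-2\theta})\big],$$

$$G_-(z)=w\,g(z)\,Z^*e^{-iK^*z}\big[1+O(z^{-\theta})\big],\qquad \theta=2-\frac1\nu=0.511. \tag{3}$$

The constants $K$, $Z$ and $w$ depend on $\Omega$ and are finite at $T_c$. The wave $G_-$ has reversed wave vector and is the spatial form of the back-bending branch. Hence the ratio

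$$R(z)\equiv\frac{G_-(z)}{G_+(z)^*}=w\,g(z)\big[1+O(z^{-\theta})\big] \tag{4}$$

gives the pair correlation function, up to a constant, from single-particle data alone.

**Reduction to a line.** We expand Eq. (2) in $V$ and split each propagator into its pole terms and a remainder. By assumption 2, the remainders and vertices decay faster in space than the pole terms, so they act locally along the path.

Two poles propagate toward positive $z$: the particle at $K_0$ and the hole at $-K_0^*$. Converting one into the other requires a momentum $2\operatorname{Re}K_0\gg\Lambda$. Such a vertex oscillates rapidly with position. It contributes only next to another such vertex or to an end point, where it forms part of a local operator.

The slow field can convert the particle at $K_0$ into the hole at $K_0^*$, which is Andreev reflection. That hole moves backward. A backward segment of length $d$ must be retraced and costs an extra factor $e^{-2d\operatorname{Im}K_0}$. These excursions are therefore local as well, even when $\xi$ is infinite.

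Each long path thus consists of one forward wave with local insertions. Insertions in its interior are neutral, because the same wave enters and leaves. A hole wave also needs a charged operator at each end to connect it to the external fermion. Summing the insertions gives

$$G_+=Z_0e^{iK_0z}\Big\langle e^{\int_0^z\mathcal O(y)\,dy}\Big\rangle,$$

$$G_-=w_0Z_0^*e^{-iK_0^*z}\Big\langle\phi(z)\,e^{\int_0^z\mathcal O(y)^*dy}\,\phi^*(0)\Big\rangle, \tag{5}$$

where $\mathcal O=\lambda s+\dots$ is neutral and only the leading end-point operators are shown. The two exponents are complex conjugates because $\mathcal G_{22}=-\mathcal G_{11}^*$.

Equation (5) treats the path as straight. The pole at transverse momentum $k_\perp$ lies at $K_0-k_\perp^2/2K_0$, so the squared transverse displacement is of order $z/|K_0|$. Expanding the operators in this displacement gives relative corrections of order $1/(|K_0|z)$.

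**Summation of vertex corrections.** The logarithm of the first average in Eq. (5) is

$$\sum_{l\ge1}\frac{\lambda^l}{l!}\int_0^z d^ly\,\langle s(y_1);\dots;s(y_l)\rangle_c. \tag{6}$$

The second average, divided by the conjugate of the first, is

$$\sum_{l\ge0}\frac{(\lambda^*)^l}{l!}\int_0^z d^ly\,\langle\phi(z)\phi^*(0);s(y_1);\dots;s(y_l)\rangle_c. \tag{7}$$

Here $\langle\cdots\rangle_c$ denotes a cumulant of the full XY theory. The integration range is finite, so these integrals can diverge only where points approach each other. The operator product expansion leaves two cases.

- An interior cluster fuses into neutral operators. The identity shifts $K_0$ and $Z_0$ in Eq. (6) and drops out of Eq. (7). The operator $s$ renormalizes $\lambda$.
- A cluster at a charged end point fuses into $\phi$ and renormalizes $w_0$.

All other fusion products have higher dimension. After these renormalizations, scaling fixes what remains. Each insertion brings one integration and an operator of dimension $x_s$, and hence a factor $z^{1-x_s}=z^{-\theta}$. The term of order $l$ in Eq. (6) is therefore $z^{-l\theta}$ times a function of $z/\xi$. The corresponding term in Eq. (7) has an additional factor $z^{-2x_\phi}$. The current and higher operators give faster decay.

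The $l=1$ term of Eq. (6) is $\lambda\langle s\rangle z$, which we include in $K$. The first correction to $G_+$ is then of order $z^{-2\theta}$. The $l=0$ term of Eq. (7) is $g(z)$, and the next term is smaller by $z^{-\theta}$. This establishes Eq. (3). The condition $\theta>0$, which is also the stability condition for zero coupling, holds because $\nu>1/2$.

**Check at arbitrary field strength.** The reduction to a line can be verified without expanding in $\phi$ for fermions with linearized dispersion in a static pair field. With unit Fermi velocity, the particle and hole amplitudes obey

$$u'=-\Omega u-i\phi h,\qquad h'=\Omega h+i\phi^*u.$$

Following Ref. [16], let $a=h/u$ for the solution decaying at $+\infty$, and $b=u/h$ for the solution decaying at $-\infty$. Then

$$a'=2\Omega a+i\phi^*+i\phi a^2,\qquad b'=-2\Omega b-i\phi-i\phi^*b^2 .$$

A source at the origin makes $u$ jump by $-i$ and leaves $h$ continuous. The envelope multiplying $e^{ik_Fz}$ is therefore

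$$\mathcal G_{11}(z,0)=\frac{-i}{1-a(0)b(0)}\times
\begin{cases}e^{-\int_0^z(\Omega+i\phi a)\,dy},&z>0,\\[2pt] b(z)\,a(0)\,e^{-\int_z^0(\Omega+i\phi^*b)\,dy},&z<0.\end{cases} \tag{8}$$

The first line is the direct wave. The second is the reversed wave, with one charged operator at each end.

Since $(|u|^2-|h|^2)'=-2\Omega(|u|^2+|h|^2)$, both $a$ and $b$ lie in the unit disc. The $\phi$ terms in their equations generate isometries of the hyperbolic metric. The $\Omega$ terms contract that metric at a rate of at least $2\Omega$ in the direction of integration. Thus $a$ and $b$ lose their memory of $\phi$ within a distance $1/2\Omega$, however strong the field is. Equation (8) has the local structure of Eq. (5).

**Check at high frequency.** In vacuum, neither the fermion propagator nor its vertex with the pair field receives corrections. For $\Omega\gg E_F$, the corrections in the medium carry powers of $E_F/\Omega$, as in the operator expansion of Ref. [17]. The line coupling is then weak even at unitarity.

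The leading contribution of the slow field is

$$\delta G(\mathbf k)=-\mathcal G_0(\mathbf k)^2\int\!\frac{d^3q}{(2\pi)^3}\,\tilde g(q)\,\mathcal G_0^{\#}(\mathbf k+\mathbf q),$$

where $\tilde g$ is the Fourier transform of $g$. At the hole pole, $\mathcal G_0=1/(2i\Omega)$. This reproduces Eq. (3) with

$$w\to\frac1{4\Omega^2}. \tag{9}$$

The reversed wave is therefore present at high frequency. At the lowest frequencies, $w$ is a nonuniversal complex number that no symmetry forces to vanish.

## Pseudogap strength at the transition

At large distance, $g$ tends to $M^2=|\langle\Phi\rangle|^2$ below $T_c$. It equals $Bz^{-1-\eta}$ at $T_c$ and $B'e^{-z/\xi}/z$ above $T_c$. Setting $p=i(k+K^*)$ and transforming $G_-$, we obtain its leading singularity in the scaling limit:

$$G_{\rm sing}(k)=wZ^*\times\begin{cases}M^2/p,&T<T_c,\\ B\,\Gamma(-\eta)\,p^{\eta},&T=T_c,\\ -B'\ln(p+1/\xi),&T>T_c.\end{cases} \tag{10}$$

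The second branch is a pole only in the superfluid. At $T_c$ it is a branch point with exponent $\eta=0.038$, and the one-loop logarithm [8–10] is recovered as $\eta\to0$.

The identity

$$z^{-1-\eta}=\frac1{\Gamma(1+\eta)}\int_0^\infty d\sigma\,\sigma^\eta e^{-\sigma z}$$

shows that this branch is a continuum of poles with almost uniform weight. A value of $\Delta^2$ obtained by fitting one pole depends on how much of the continuum the fit samples. The amplitude $wB$ has no such dependence, and universality determines it.

Let $\chi$ be the susceptibility per real component of $\phi$, and $\xi$ the correlation length, at reduced temperature $t>0$. Let $M$ and the superfluid atom density $n_s$ be taken at $-t$. Define the phase-stiffness length $\xi_s=4mT/n_s$. We use three published XY results, valid as $t\to0$:

- The critical correlator per component is $A_1\chi\,(q\xi)^{\eta-2}$, with $A_1\approx0.92$ [18].
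- $R_B=\chi/(\xi^3M^2)=2.83(1)$ [19].
- $R_\Upsilon=\xi/\xi_s=0.411(2)$ [19].

The three-dimensional Fourier transform of $q^{\eta-2}$ is $c_\eta r^{-1-\eta}$, where

$$c_\eta=\frac{\Gamma\big((1+\eta)/2\big)}{2^{2-\eta}\pi^{3/2}\,\Gamma(1-\eta/2)}=0.0779 .$$

Adding the two components gives $g(z;T_c)=2A_1c_\eta R_BM^2(\xi/z)^{1+\eta}$. Below $T_c$, the ratio $R(z)$ tends to the back-bending weight $R_\infty=wM^2$. The constant $w$ is the same on both sides of the transition and can be eliminated:

$$\boxed{\,R(z;T_c)=\mathcal U\lim_{T\to T_c^-}R_\infty(T)\left[\frac{\xi_s(T)}{z}\right]^{1+\eta},\qquad 
\mathcal U=2A_1c_\eta R_BR_\Upsilon^{1+\eta}\approx0.16\,} \tag{11}$$

The back-bending weight and the superfluid density just below $T_c$ thus fix the pseudogap branch at $T_c$, with no adjustable parameter.

At real momentum, the measured signal is the average of a short-ranged neutral operator. By the argument of Fisher and Langer [20], its leading singularity in temperature is $\langle s\rangle\propto|t|^{3\nu-1}=|t|^{1.015}$. It contains no term proportional to $M^2\propto|t|^{0.70}$. This agrees with the smooth passage of the fitted gap through $T_c$ in Ref. [2].

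## Fermion self energy and fitted rates

Equation (3) selects the hole propagator at long distance. In a $T$-matrix self energy at $T_c$, the branch point lies at the conjugate of the pole of the propagator chosen for the hole. Equation (3) places it at $-K^*$, where $K$ is the pole of the full Green function, including all pairing feedback. A bare [4] or partly dressed [5] hole generically puts it elsewhere. The fully dressed choice [6] has the right position, although it omits the vertex corrections contained in $w$.

We next compare with the model used in the experiment [2,3],

$$G^{-1}(k,\omega)=\omega-e_k+i\Gamma_1-\frac{\Delta^2}{\omega+e_k+i\Gamma_0},$$

where $e_k$ is the renormalized dispersion. Define

$$\tilde\Omega=\Omega+\frac{\Gamma_0+\Gamma_1}{2},\qquad \delta=\frac{\Gamma_0-\Gamma_1}{2},\qquad E=\sqrt{\tilde\Omega^2+\Delta^2}.$$

At $\omega=i\Omega$, partial fractions give

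$$G(k)=\frac{(1+\tilde\Omega/E)/2}{i(E-\delta)-e_k}+\frac{(1-\tilde\Omega/E)/2}{-i(E+\delta)-e_k}.$$

Linearizing $e_k=v(k-k^*)$ about the back-bending point, we find

$$R_{\rm model}(z)=\frac{\Delta^2}{(E+\tilde\Omega)^2}\,e^{-(\Gamma_0-\Gamma_1)z/v}. \tag{12}$$

The model lacks the power-law factor in $g(z)$. It reproduces the exponential decay required by Eq. (4) only if

$$\Gamma_0-\Gamma_1=\begin{cases}v/\xi,&T>T_c,\\0,&T\le T_c.\end{cases} \tag{13}$$

The information about pairs therefore lies in the difference of the two rates, which measures an inverse correlation length.

The second line of Eq. (13) holds throughout the superfluid phase, as a consequence of the familiar Nambu structure (compare Ref. [21]). Write $G=D^\#/(DD^\#+FF^\#)$, where $D$ is the normal inverse propagator and $F$ the anomalous self energy. The denominator is real for real $k$, so its zeros come in conjugate pairs.

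The activated law reported in Ref. [2] gives $\Gamma_0\approx0.1E_F$ at $0.77T_c$, while $\Gamma_1\approx0.3E_F$. In Eq. (12) these values would describe pair correlations that grow exponentially with distance. They can parametrize a line shape at one momentum, but they cannot be read as a constant pair decay rate and a constant fermion decay rate.

The published fit also permits a rough check of Eq. (11). At $T_c=0.17T_F$, the values $\Delta=0.28E_F$, $\Gamma_0\approx0.4E_F$, $\Gamma_1\approx0.3E_F$ and $v\approx1.66E_F/k_F$ give a decay length $v/(E-\delta)\approx1.9/k_F$ at $\Omega=\pi T$. The stiffness length is $\xi_s\approx10(n/n_s)/k_F$, where $n$ is the density. If we replace $M^2n/n_s$ by the square of the measured low-temperature gap, $0.396E_F$, then

$$g(z;T_c)\approx0.025E_F^2\left(\frac{10}{k_Fz}\right)^{1.04}.$$

This equals the reported $\Delta(T_c)^2$ at $z\approx3.4/k_F$, about two decay lengths. Critical pair fluctuations thus have the right size to account for the observed pseudogap. This estimate lies outside the scaling regime and checks only the order of magnitude.

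## Summary

Under the three stated assumptions, the second spectral branch near $T_c$ is the product of the fully dressed hole wave and the pair correlation function, to all orders in the critical fluctuations. This replaces the fitted pole by the singularities of Eq. (10), fixes their strength through Eq. (11), and constrains the fitted rates through Eq. (13).

The result is a field-theoretic derivation, and the assumptions have not been proved at the lowest Matsubara frequency. It does not establish a dip in the real-frequency spectrum, and it does not determine the upper end of the pseudogap regime. A test will need precise spectra, because Eq. (12) puts the reversed wave at about 2% of the direct wave at $\Omega=\pi T_c$. Comparing $R(z)$ with an independently measured pair momentum distribution would then test the pairing origin of the pseudogap without a model self energy.

## References

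1. Q. Chen, J. Stajic, S. Tan, K. Levin, *Phys. Rep.* **412**, 1 (2005).
2. X. Li *et al.*, *Nature* **626**, 288 (2024); arXiv:2310.14024. Numerical values are from the arXiv version.
3. M. R. Norman, M. Randeria, H. Ding, J. C. Campuzano, *Phys. Rev. B* **57**, R11093 (1998).
4. C. Li *et al.*, arXiv:2603.06102.
5. K. Zhang *et al.*, arXiv:2612.33197.
6. R. Haussmann, M. Punk, W. Zwerger, *Phys. Rev. A* **80**, 063612 (2009).
7. S. Jensen, C. N. Gilbreth, Y. Alhassid, arXiv:2408.16676.
8. Y. M. Vilk, A.-M. S. Tremblay, *J. Phys. I France* **7**, 1309 (1997).
9. T. Micklitz, M. R. Norman, *Phys. Rev. B* **80**, 220513 (2009).
10. P. Lange, O. Tsyplyatyev, P. Kopietz, arXiv:1704.05282.
11. S. Fujimoto, arXiv:cond-mat/0201380.
12. S. Huang, M. Lissia, *Nucl. Phys. B* **480**, 623 (1996).
13. T. W. Burkhardt, E. Eisenriegler, *Phys. Rev. B* **24**, 1236 (1981).
14. S. Sachdev, M. Troyer, M. Vojta, *Phys. Rev. Lett.* **86**, 2617 (2001).
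15. S. M. Chester *et al.*, *J. High Energy Phys.* **06**, 142 (2020).
16. N. Schopohl, K. Maki, *Phys. Rev. B* **52**, 490 (1995).
17. Y. Nishida, *Phys. Rev. A* **85**, 053643 (2012).
18. M. Campostrini, M. Hasenbusch, A. Pelissetto, P. Rossi, E. Vicari, *Phys. Rev. B* **63**, 214503 (2001).
19. M. Hasenbusch, arXiv:0810.2716.
20. M. E. Fisher, J. S. Langer, *Phys. Rev. Lett.* **20**, 665 (1968).
21. A. V. Chubukov, M. R. Norman, A. J. Millis, E. Abrahams, *Phys. Rev. B* **76**, 180501 (2007).
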